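\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\RN}{\R^n}
\newcommand{\LOP}{L^1_p(\RN)}
\newcommand{\WP}{W^1_p(\RN)}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fs}{f^{\sharp}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Sobolev extension from closed subsets of $\RN$\\ by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shvartsman's description of the traces of $\LOP$ and
$\WP$, $p>n$, on an arbitrary closed set. The extension is a single average,
and no Whitney covering or partition of unity is needed. The proof also shows
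that the dilation factor $11$ in Shvartsman's criterion may be replaced by any
number greater than $1$. For $n\ge2$ it cannot be replaced by $1$.
\end{abstract}

\section{Introduction.}

\subsection{Main definitions and results.}

Throughout, $S$ is a non-empty closed subset of $\RN$ and $n<p<\infty$. Our
aim is an elementary proof of the theorem of Shvartsman \cite{S1} which
identifies the functions on $S$ that have a Sobolev extension to $\RN$.

The space $\LOP$ consists of the locally integrable functions $F$ with
distributional gradient in $L_p(\RN)$, and has the seminorm
$\|\nabla F\|_{L_p(\RN)}$. Adding $\|F\|_{L_p(\RN)}$ gives the norm of $\WP$.
Since $p>n$, these functions have continuous representatives, and we always
work with those. If $X$ is one of the two spaces and $f:S\to\R$, we put
\[
\|f\|_{X|_S}:=\inf\{\|F\|_X:\ F\in X,\ F|_S=f\},
\]
and $X|_S$ is the space of all $f$ for which this is finite.

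Distances are measured in the norm $\|x\|=\max_i|x_i|$. We write
\[
d(x):=\dist(x,S),\qquad S_\ve:=\{x:\ d(x)<\ve\},\qquad S_\infty:=\RN.
\]
A \emph{cube} is a set $Q=Q(x,r)=\{y:\|y-x\|\le r\}$, and
$\gamma Q:=Q(x,\gamma r)$. Its volume is $|Q|=(\diam Q)^n$, and $g_Q$ is the
mean value of a function $g$ over $Q$. A \emph{packing} is a finite family of
pairwise disjoint cubes.

\begin{theorem}\label{T1}
Let $\gamma>1$. A function $f:S\to\R$ belongs to $\LOP|_S$ if and only if
there is $\lambda>0$ such that
\begin{equation}\label{crit}
\sum_{i=1}^m\frac{|f(x_i)-f(y_i)|^p}{(\diam Q_i)^{p-n}}\le\lambda
\end{equation}
for all packings $\{Q_1,\dots,Q_m\}$ and all $x_i,y_i\in(\gamma Q_i)\cap S$.
In addition, $\|f\|_{\LOP|_S}\sim\inf\lambda^{1/p}$, with constants depending
only on $n$, $p$ and $\gamma$.
\end{theorem}

For $\gamma=11$ this is the main theorem of \cite{S1}, Theorem 1.1 there. The
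case $S=\RN$ is due to Brudnyi \cite{Br}. It is remarked in \cite{S1} that a
modified argument covers every $\gamma>3$, and the case $\gamma=1$ is left
open. In Section 5 we show that the criterion fails for $\gamma=1$ whenever
$n\ge2$. In these dimensions the range $\gamma>1$ is therefore sharp.

The statement for $\WP$ involves a measurable mapping $T:S_\ve\to S$ such
that, for some $\theta\ge1$,
\begin{equation}\label{T}
\|T(x)-x\|\le\theta\,d(x),\qquad x\in S_\ve.
\end{equation}

\begin{theorem}\label{T2}
Let $0<\ve<\infty$, let $T$ satisfy \eqref{T}, and let $\gamma>\theta$. A
function $f:S\to\R$ belongs to $\WP|_S$ if and only if
$f\circ T\in L_p(S_\ve)$ and, for some $\lambda>0$, inequality \eqref{crit}
holds for all packings lying in $S_\ve$ and all
$x_i,y_i\in(\gamma Q_i)\cap S$. In addition,
\[
\|f\|_{\WP|_S}\sim\|f\circ T\|_{L_p(S_\ve)}+\inf\lambda^{1/p},
\]
with constants depending only on $n,p,\ve,\theta$ and $\gamma$.
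\end{theorem}

Theorem 1.2 of \cite{S1} is the case $\gamma=10\theta+1$. We also recover
Theorems 1.4 and 1.5 of that paper. To state them, put
\[
\Ec(f;A):=\sup_{y,z\in A\cap S}|f(y)-f(z)|,\qquad
\fs(x):=\sup_{r>0}\frac{\Ec(f;Q(x,r))}{r},
\]
where $\Ec(f;A):=0$ if $A$ does not meet $S$.

\begin{theorem}\label{T3}
(i) For every $f:S\to\R$, and for $\ve$ and $T$ as in Theorem \ref{T2},
\[
\|f\|_{\LOP|_S}\sim\|\fs\|_{L_p(\RN)},\qquad
\|f\|_{\WP|_S}\sim\|f\circ T\|_{L_p(S_\ve)}+\|\fs\|_{L_p(S_\ve)}.
\]
The constants depend on $n,p$, and in the second case also on $\ve,\theta$.

(ii) For each of the spaces $X=\LOP$ and $X=\WP$ there is a linear extension
operator $X|_S\to X$ of norm at most $C(n,p)$.
\end{theorem}

The results of \cite{S1} on doubling measures and Besov spaces are not
treated here.

\subsection{The method and earlier work.}

For $\gamma=11$ our extension of $f$ is
\begin{equation}\label{intro}
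F(x)=\text{the mean value of }f\circ T\text{ over }Q(x,d(x)),
\qquad x\notin S,
\end{equation}
where $T(z)$ is an almost nearest point of $S$ to $z$. To estimate $F$ we
replace $d$ by $d+t$, $t>0$. The resulting function is locally Lipschitz on
all of $\RN$. Its gradient at $x$ is controlled by the oscillation of $f$ on
one cube, whose size varies slowly with $x$. A greedy choice among these cubes
bounds the integral of the $p$-th power of the gradient by a single sum of the
form \eqref{crit}, and then we let $t\to0$. In this way points near $S$, far
from $S$ and in $S$ are all handled by the same estimate.

The proof in \cite{S1} uses Whitney's operator. It divides all cubes into five
classes, estimates the oscillations of the extension on each class, and
relies on a combinatorial theorem on families of cubes and on Brudnyi's
characterization of $\LOP$. Shvartsman later simplified the proof of the
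criterion in terms of $\fs$ \cite{S2,S3}. He writes $\LOP$ as a union of
Lipschitz spaces for geodesic metrics built from $A_1$-weights, and then
applies McShane's non-linear formula. That criterion alone does not yield the
sufficiency of \eqref{crit}, because the elementary inequality between the two
quantities, \eqref{nec1} below, goes in the other direction. The paper
\cite{S3} also contains a refinement of \eqref{crit} and its analogue for jets,
based on Whitney's operator. We use none of these results. For linear
extension in Sobolev spaces of higher order see \cite{FIL}.

The ingredients of our argument have a long history. When $S$ is a hyperplane,
\eqref{intro} is essentially Gagliardo's extension \cite{Ga}. In general it is
a mollifier with variable step, see Burenkov \cite{Bu}, applied to $f\circ T$.
Extensions defined by averaging at the scale $d(x)$ appear, mainly for
Lipschitz-type spaces, in the work of Gudayol \cite{Gu}, Lee and Naor
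\cite{LN}, A.~and Yu.~Brudnyi \cite{BB}, and Bru\`e, Di Marino and Stra
\cite{BDS}. Lemma \ref{select} is a variant of Vitali's selection for slowly
varying radii, compare \cite[Section 1.4]{Ho}. Passing from a packing condition
to Sobolev regularity through Lipschitz approximations and a weak limit is
also standard; for functions defined on the whole space see, for example,
\cite{AC}. The contribution of this note is to combine these devices into a
direct proof of the trace theorem, with the sharp range of $\gamma$.

\section{Local oscillations and packings.}

The letter $C$ denotes constants that depend only on the parameters listed in
the statement being proved. Apart from basic real analysis we need two
classical facts.

The first is Morrey's inequality, see \cite[p.~61]{M}. If $n<q<\infty$, and
$G$ is continuous on a cube $Q$ with distributional gradient in $L_q$ on its
interior, then
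\begin{equation}\label{morrey}
|G(y)-G(z)|\le C(n,q)\,\diam Q
\Big(\frac1{|Q|}\int_Q\|\nabla G\|^q\Big)^{1/q},\qquad y,z\in Q.
\end{equation}
The second is the Hardy--Littlewood theorem, see \cite[Chapter 1]{St}: the
operator $\Mc g(x):=\sup_{r>0}|g|_{Q(x,r)}$ is bounded on $L_s(\RN)$ for $s>1$.

For $\gamma\ge1$ and $0<\ve\le\infty$ we put
\[
V_{\gamma,\ve}(f):=\sup_\pi\Big(\sum_{Q\in\pi}
\frac{\Ec(f;\gamma Q)^p}{(\diam Q)^{p-n}}\Big)^{1/p},
\]
where $\pi$ ranges over the packings lying in $S_\ve$. This is the quantity
$\inf\lambda^{1/p}$ of Theorem \ref{T1} (when $\ve=\infty$) and of Theorem
\ref{T2}.

The first lemma contains the easy half of the theorems. Its proof is the usual
maximal function argument, as in \cite{S1}.

\begin{lemma}\label{nec}
For every $f:S\to\R$ we have
\begin{equation}\label{nec1}
V_{\gamma,\ve}(f)\le\gamma\,\|\fs\|_{L_p(S_\ve)}.
\end{equation}
If $f=F|_S$ with $F\in\LOP$, then
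\begin{equation}\label{nec2}
\|\fs\|_{L_p(\RN)}\le C(n,p)\,\|\nabla F\|_{L_p(\RN)},
\end{equation}
and, if $\ve<\infty$ and $T$ satisfies \eqref{T},
\begin{equation}\label{nec3}
\|f\circ T\|_{L_p(S_\ve)}\le\|F\|_{L_p(\RN)}
+C(n,p)\,\theta\ve\,\|\nabla F\|_{L_p(\RN)}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\fs$ is measurable, being the supremum of the continuous
functions $|f(y)-f(z)|/\max\{\|x-y\|,\|x-z\|\}$ of $x$, where $y\ne z$ lie in
$S$. If $x\in Q$, then $\gamma Q\subset Q(x,\gamma\diam Q)$, so that
$\Ec(f;\gamma Q)\le\gamma\fs(x)\diam Q$. Raise this to the power $p$,
integrate over $x\in Q$, and sum over a packing. This gives \eqref{nec1}.

Let $q:=(n+p)/2$ and $H:=(\Mc[\|\nabla F\|^q])^{1/q}$. Since $p/q>1$, we have
$\|H\|_{L_p}\le C\|\nabla F\|_{L_p}$. By \eqref{morrey}, the oscillation of $F$
on $Q(x,r)$ is at most $CrH(x)$. Hence $\fs\le CH$, which gives \eqref{nec2}.
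Also $|F(T(x))-F(x)|\le C\theta\ve H(x)$ on $S_\ve$, which gives \eqref{nec3}.
\end{proof}

The second lemma produces the packing to which \eqref{crit} will be applied.
The cubes are selected according to the value of a function, instead of
according to their size.

\begin{lemma}\label{select}
Let $r:\RN\to(0,\infty)$ be Lipschitz with constant $\kappa<1$. Put
$Q_x:=Q(x,r(x))$ and $b:=2/(1-\kappa)$. Let $w\ge0$ be a bounded function on a
non-empty compact set $K$. Then there are $x_1,\dots,x_m\in K$ such that
$\{Q_{x_i}\}$ is a packing and
\[
w\le2\sum_{i=1}^m w(x_i)\,\chi_{bQ_{x_i}}\quad\text{on }K.
\]
\end{lemma}

\begin{proof}
Put $K_1:=K$. As long as $K_i\neq\emptyset$, pick $x_i\in K_i$ with
$2w(x_i)\ge\sup_{K_i}w$, and put
\[
K_{i+1}:=\{x\in K_i:\ Q_x\cap Q_{x_i}=\emptyset\}.
\]
The chosen cubes are disjoint. Their centers lie in $K$ and their radii are at
least $\min_Kr>0$, so the process stops. Thus each $x\in K$ belongs to some
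$K_i\setminus K_{i+1}$. For this $i$ we have $w(x)\le2w(x_i)$ and
\[
\|x-x_i\|\le r(x)+r(x_i)\le2r(x_i)+\kappa\|x-x_i\|,
\]
so that $x\in bQ_{x_i}$.
\end{proof}

\section{The extension operator.}

We first compare the mean values of a function over two nearby cubes.

\begin{lemma}\label{means}
Let $A=Q(x,\rho)$ and $B=Q(y,\sigma)$, where $\|x-y\|\le u$,
$|\rho-\sigma|\le u$ and $u\le\rho/2$. If $g$ is measurable on $2A$ and its
oscillation there is at most $\omega$, then
\[
|g_B-g_A|\le C(n)\,\omega\,u/\rho.
\]
\end{lemma}

\begin{proof}
Put $s:=2u/\rho\le1$. Then $(1-s)A\subset B\subset(1+s)A$, and hence
$|A\triangle B|\le n2^ns|A|$. Also $|B|\ge2^{-n}|A|$. After subtracting a
constant we may assume that $g_A=0$. Then $|g|\le\omega$ on $2A$, and
\[
|g_B|=\frac1{|B|}\Big|\int_Bg-\int_Ag\Big|
\le\omega\,\frac{|A\triangle B|}{|B|}\le n4^n\omega s.\qedhere
\]
\end{proof}

Let $0<\ve\le\infty$, let $T:S_\ve\to S$ be a measurable mapping satisfying
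\eqref{T}, and let $\gamma>\theta$. Fix $a=a(\theta,\gamma)\in(0,1]$ so small
that
\begin{equation}\label{beta}
\beta:=\theta+2(\theta+1)a<\gamma.
\end{equation}
For instance, if $\gamma=11$ and $\theta=2$ we can take $a=1$. For continuous
$f:S\to\R$ we define a function $Ef$ on the open set $U:=S_{\ve/6}$ by
\begin{equation}\label{ext}
Ef(x):=\begin{cases}
f(x),&x\in S,\\[1mm]
(f\circ T)_{Q(x,\,a\,d(x))},&x\in U\setminus S.
\end{cases}
\end{equation}
Theorem \ref{T1} needs only the case $\ve=\infty$, in which $U=S_\ve=\RN$.

\begin{proposition}\label{main}
Suppose that $V:=V_{\gamma,\ve}(f)<\infty$. Then $f$ is continuous on $S$, the
function $Ef$ is continuous on $U$, and its distributional gradient satisfies
\[
\|\nabla Ef\|_{L_p(U)}\le C(n,p,\theta,\gamma)\,V.
\]
\end{proposition}

\begin{proof}
Two points $y,z\in S$ with $0<\|y-z\|<\ve$ lie in a cube of diameter
$\|y-z\|$, and this cube is contained in $S_\ve$. Taking it as a packing, we
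get $|f(y)-f(z)|\le V\|y-z\|^{1-n/p}$. So $f$ is continuous, and therefore
bounded on bounded subsets of $S$. It follows that $g:=f\circ T$ is measurable
and locally bounded on $S_\ve$.

Fix $t\in(0,\ve/6)$. Put $\delta:=d+t$, a positive $1$-Lipschitz function, and
for $x\in U$ define
\[
F_t(x):=g_{Q(x,\,a\delta(x))},\qquad
Q_x:=Q\big(x,\tfrac\beta\gamma\,\delta(x)\big).
\]
Both cubes lie in $Q(x,2\delta(x))$, which is contained in $S_\ve$.

\smallskip
\emph{The first step: a pointwise bound.} If $z\in Q(x,2a\delta(x))$, then by
\eqref{T} and \eqref{beta}
\[
\|T(z)-x\|\le\theta d(z)+\|z-x\|\le\theta d(x)+(\theta+1)\|z-x\|
\le\beta\delta(x).
\]
In other words,
\begin{equation}\label{incl}
T\big(Q(x,2a\delta(x))\big)\subset(\gamma Q_x)\cap S.
\end{equation}
So the oscillation of $g$ on $Q(x,2a\delta(x))$ is at most
$\Ec(f;\gamma Q_x)$. Apply Lemma \ref{means} with $\rho=a\delta(x)$,
$\sigma=a\delta(y)$ and $u=\|y-x\|$. For $x,y\in U$ with
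$\|y-x\|\le a\delta(x)/2$ we obtain
\[
|F_t(y)-F_t(x)|\le C\,h(x)\,\|y-x\|,\qquad\text{where}\quad
h(x):=\frac{\Ec(f;\gamma Q_x)}{\diam Q_x}.
\]
Since $\delta\ge t$, the function $h$ is bounded on bounded sets. Hence $F_t$
is locally Lipschitz on $U$, and $\|\nabla F_t\|\le Ch$ almost everywhere.

\smallskip
\emph{The second step: integration.} Let $K\subset U$ be compact. The radius
$\beta\delta/\gamma$ has Lipschitz constant $\beta/\gamma<1$, so Lemma
\ref{select} applies with $w=h^p$. It gives a packing $\{Q_{x_i}\}$ in $S_\ve$
such that
\[
\int_K\|\nabla F_t\|^p\le C\sum_ih(x_i)^p\,|Q_{x_i}|
=C\sum_i\frac{\Ec(f;\gamma Q_{x_i})^p}{(\diam Q_{x_i})^{p-n}}\le CV^p.
\]
The constant depends neither on $K$ nor on $t$. Therefore
\begin{equation}\label{unif}
\|\nabla F_t\|_{L_p(U)}\le CV,\qquad 0<t<\ve/6.
\end{equation}

\smallskip
\emph{The third step: the limit $t\to0$.} We have $F_t(x)\to Ef(x)$ at every
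$x\in U$. For $x\notin S$ this holds because $g_{Q(x,\rho)}$ is continuous in
$\rho>0$. For $x\in S$, \eqref{incl} gives
$|F_t(x)-f(x)|\le\Ec(f;Q(x,\beta t))\to0$. By \eqref{unif} and \eqref{morrey}
with $q=p$, the functions $F_t$ are equicontinuous on every cube in $U$. So the
convergence is locally uniform and $Ef$ is continuous. Finally, for
$\varphi\in C_c^\infty(U)$ and $1/p+1/p'=1$,
\[
\Big|\int_U Ef\;\partial_j\varphi\Big|
=\lim_{t\to0}\Big|\int_U\varphi\,\partial_jF_t\Big|
\le CV\,\|\varphi\|_{L_{p'}(U)}.
\]
By duality, $\partial_jEf$ belongs to $L_p(U)$ and has norm at most $CV$.
\end{proof}

\section{Proofs of the main theorems.}

A mapping $T:\RN\to S$ satisfying \eqref{T} exists for every $\theta>1$. To
construct one, fix a sequence $(s_j)$ which is dense in $S$. Put $T(x):=x$ for
$x\in S$. For $x\notin S$ put $T(x):=s_j$, where $j$ is the least index with
$\|x-s_j\|<\theta d(x)$. This is a Borel mapping.

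\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Necessity.} By \eqref{nec1} and \eqref{nec2},
$V_{\gamma,\infty}(f)\le C\|f\|_{\LOP|_S}$.

\emph{Sufficiency.} Take $\ve=\infty$ and the mapping $T$ above with
$\theta=\min\{2,(1+\gamma)/2\}$. By Proposition \ref{main}, $Ef$ is a
continuous extension of $f$ to $\RN$, and
$\|\nabla Ef\|_{L_p(\RN)}\le CV_{\gamma,\infty}(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Necessity.} This follows from the three inequalities of Lemma \ref{nec}.

\emph{Sufficiency.} Let $g$ be equal to $f\circ T$ on $S_\ve$ and to $0$
elsewhere. By \eqref{ext}, $Ef=g$ on $S$ and $|Ef|\le\Mc g$ on $U\setminus S$.
Hence $\|Ef\|_{L_p(U)}\le C\|f\circ T\|_{L_p(S_\ve)}$. The function
\[
\psi:=\max\{0,\,1-7d/\ve\}
\]
is Lipschitz with constant $7/\ve$, equals $1$ on $S$, and has its support in
$U$. Let $F$ be $\psi\,Ef$, extended by zero outside $U$. By Proposition
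\ref{main} and the product rule, $F$ is a continuous extension of $f$, and
\[
\|F\|_{\WP}\le C\big(\|f\circ T\|_{L_p(S_\ve)}+V_{\gamma,\ve}(f)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) The trace norms dominate the right-hand sides by \eqref{nec2} and
\eqref{nec3}. The reverse inequalities follow from \eqref{nec1}, combined with
Theorem \ref{T1} for $\gamma=11$ and Theorem \ref{T2} for $\gamma=\theta+1$.

(ii) Take $\gamma=11$ and $\theta=2$. The operators $f\mapsto Ef$ (with
$\ve=\infty$) and $f\mapsto\psi\,Ef$ (with $\ve=1$) are linear. The two proofs
above show that they have the required bounds.
\end{proof}

Neither operator depends on $p$. One operator cannot in general serve for both
spaces: if $S$ is a point, a bounded extension operator for $\LOP$ produces
constant functions, and a non-zero constant is not in $\WP$.

\section{The dilation factor $\gamma=1$.}

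\begin{proposition}
Let $2\le n<p<\infty$ and $S=\{ue_1:\ 0\le u\le1\}$, where $e_1,\dots,e_n$ is
the standard basis. There is a function $f:S\to\R$ which satisfies \eqref{crit}
with $\gamma=1$ but does not belong to $\LOP|_S$.
\end{proposition}

\begin{proof}
Identify $S$ with $[0,1]$ and put $s:=1-(n-1)/p$. Then $0<s<1$ and
$sp=p-n+1$. Consider the classical Takagi--Landsberg function
\[
f(u):=\sum_{j=0}^\infty2^{-js}\dist(2^ju,\mathbf Z).
\]
It satisfies
\[
|f(u)-f(v)|\le\sum_{j=0}^\infty2^{-js}\min\{1,2^j|u-v|\}\le C|u-v|^s.
\]
If $\{Q_i\}$ is a packing, the sets $Q_i\cap S$ are disjoint intervals,
possibly empty, of lengths $\ell_i\le\diam Q_i$. Therefore
\[
\sum_i\frac{\Ec(f;Q_i)^p}{(\diam Q_i)^{p-n}}
\le C\sum_i\ell_i^{\,sp-(p-n)}=C\sum_i\ell_i\le C.
\]
So \eqref{crit} holds with $\gamma=1$.

Now let $I=[u,v]\subset[0,1]$ be a dyadic interval of length $\ell=2^{-k}$,
with midpoint $c$. The terms of the series with $j<k$ are affine on $I$, and
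those with $j>k$ vanish at $u$, $c$ and $v$. Hence
\[
f(c)-\tfrac12\big(f(u)+f(v)\big)=\tfrac12\,\ell^s,
\qquad\text{so that}\qquad\Ec(f;I)\ge\tfrac12\,\ell^s.
\]
Put $Q_I:=Q(ce_1+\ell e_2,\ell/4)$. These cubes are pairwise disjoint: cubes
of equal size are separated in the first coordinate, and cubes of different
sizes in the second. Since $4Q_I\supset I$,
\[
\frac{\Ec(f;4Q_I)^p}{(\diam Q_I)^{p-n}}
\ge\frac{(\ell^s/2)^p}{(\ell/2)^{p-n}}=2^{-n}\ell.
\]
Each generation of dyadic intervals thus contributes at least $2^{-n}$, and so
$V_{4,\infty}(f)=\infty$. By Lemma \ref{nec}, $f\notin\LOP|_S$.
\end{proof}

\begin{thebibliography}{BDS}

\bibitem[AC]{AC} R. Alvarado, E.-K. Chrontsios-Garitsis, A purely metric
characterization of supercritical Sobolev spaces, arXiv:2609.24520.

\bibitem[BB]{BB} A. Brudnyi, Yu. Brudnyi, Extension of Lipschitz functions
defined on metric subspaces of homogeneous type, arXiv:math/0609535.

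\bibitem[Br]{Br} Yu. A. Brudnyi, Spaces that are definable by means of local
approximations, Trudy Moskov. Mat. Obshch. 24 (1971), 69--132.

\bibitem[BDS]{BDS} E. Bru\`e, S. Di Marino, F. Stra, Linear Lipschitz and $C^1$
extension operators through random projection, arXiv:1801.07533.

\bibitem[Bu]{Bu} V. I. Burenkov, Mollifying operators with variable step and
their application to approximation by infinitely differentiable functions, in:
Nonlinear Analysis, Function Spaces and Applications, Vol. 2, Teubner, Leipzig,
1982, 5--37.

\bibitem[FIL]{FIL} C. Fefferman, A. Israel, G. K. Luli, Sobolev extension by
linear operators, J. Amer. Math. Soc. 27 (2014), 69--145.

\bibitem[Ga]{Ga} E. Gagliardo, Caratterizzazioni delle tracce sulla frontiera
relative ad alcune classi di funzioni in $n$ variabili, Rend. Sem. Mat. Univ.
Padova 27 (1957), 284--305.

\bibitem[Gu]{Gu} J. Gudayol, Extension theorems of Whitney type by the use of
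integral operators, arXiv:math/9803016.

\bibitem[Ho]{Ho} L. H\"ormander, The Analysis of Linear Partial Differential
Operators I, Springer, Berlin, 1983.

\bibitem[LN]{LN} J. R. Lee, A. Naor, Extending Lipschitz functions via random
metric partitions, Invent. Math. 160 (2005), 59--95.

\bibitem[M]{M} V. G. Maz'ja, Sobolev Spaces, Springer, Berlin, 1985.

\bibitem[S1]{S1} P. Shvartsman, Sobolev $W^1_p$-spaces on closed subsets of
$\RN$, Adv. Math. 220 (2009), 1842--1922. Theorem numbers refer to
arXiv:0806.2430.

\bibitem[S2]{S2} P. Shvartsman, Lipschitz spaces generated by the
Sobolev--Poincar\'e inequality and extensions of Sobolev functions,
arXiv:1310.0795.

\bibitem[S3]{S3} P. Shvartsman, Whitney-type extension theorems for jets
generated by Sobolev functions, Adv. Math. 313 (2017), 379--469;
arXiv:1607.01660.

\bibitem[St]{St} E. M. Stein, Singular Integrals and Differentiability
Properties of Functions, Princeton Univ. Press, Princeton, 1970.

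\end{thebibliography}
\end{document}
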